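# The Macroscopic Einstein–Higgs Equations as a Uniform Approximation to Exact Cosmologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Closed macroscopic equations for a universe filled with gravitational waves and a fluctuating Higgs field are derived from the full nonlinear Einstein equations, with an error bound. For fluctuations of spatial period $2\pi\varepsilon$ and a field of mass $m$, the error is $O(\varepsilon+m\varepsilon^2)$. The fluctuations may dominate the energy density, and no continuous symmetry is assumed. If the mean field settles at a minimum with $V''>\frac23V>0$, the bound holds for all future time. The condition $m\varepsilon^2\to0$ is necessary for the closure of the spectrum. We also show that fluctuations give every expanding macroscopic solution a finite age, and, for potentials bounded above, that the age of the exact solutions converges to it.

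## Introduction

Ignat'ev [1] used the self-consistent field method to obtain macroscopic Einstein–Higgs equations at second order in the perturbations. He solved them for short transverse waves and a constant scalar field, and found a universe with $a^2\propto\sinh(2\sqrt{\lambda/3}\,t)$ and an initial singularity. Short scalar waves on a nearly constant field were added in [2].

Both papers truncate the perturbation series, and neither shows that a solution of the full equations behaves in this way. The question is not a routine one. The waves change the background by an amount of order one, they could exchange energy through resonances, and each of them eventually outgrows the Hubble radius, where the WKB condition fails.

In this paper we prove that exact solutions follow the short-wave macroscopic model, in the de Sitter case up to $t=\infty$. We allow a rolling mean field, anisotropy, and any sufficiently smooth spectrum of tensor and scalar waves on a periodic cell.

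## 1 The Self-Consistent Field and the Exact Solutions

### 1.1 The Method and Its Earlier Justifications

The averaged stress tensor of short waves goes back to Isaacson [3] and Choquet-Bruhat [4]. Burnett [5] conjectured that high-frequency vacuum limits are described by massless Vlasov matter. Huneau and Luk proved this in generalized wave coordinates [6], taking the sequence of solutions as given.

Such sequences have been constructed locally in time: in $U(1)$ symmetry (see the review [7]), for two null dusts [8], and, by Touati, for finitely many null dusts near Minkowski space [9]. Explicit examples with a massless scalar field have two Killing vectors [10]. The setting closest to ours, a periodic vacuum box with constant mean curvature slices, was studied numerically in [11].

Global results of another kind are Ringström's stability theorem for the Einstein–scalar field system [12] and Mondal's vacuum theorem [13]. They require smallness of the perturbation, or of the shear in low norms, so the waves do not drive the expansion. In our data the curvature is of order $1/\varepsilon$, and the wave energy may exceed $\Lambda$ by any fixed factor. We know of no earlier justification of the averaged Einstein–Higgs equations that is global in time or uniform in the mass.

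The tools are known ones: the gauge of Andersson and Moncrief [14], normal forms [15], and the averaging of fast oscillations [16]. The absence of three-wave interactions between gravitational waves was noted in [17].

### 1.2 Averaging over the Periodicity Cell

We normalize $\Phi$ as in [1], use the signature $(-,+,+,+)$, and include $\Lambda$ in the potential:
$$
\mathrm{Ric}(\mathbf g)=d\Phi\otimes d\Phi+V\mathbf g,\qquad \Box\Phi=V',\qquad V=\tfrac12m^2\Phi^2+U(\Phi).\tag{1}
$$
Here $m\ge0$ is a parameter and $U$ is a fixed smooth function. The model of [1] has $U=\Lambda-\alpha\Phi^4/4$.

Let $x=\varepsilon y$ with $y\in\mathbb T^3=\mathbb R^3/2\pi\mathbb Z^3$. We write $\langle f\rangle$ for the mean over $y$, $f^\circ=f-\langle f\rangle$, $f_k$ for Fourier coefficients, and $\|f\|_r$ for the $H^r$ norm in $y$. The metric is
$$
\mathbf g=-N^2dt^2+a^2G_{ij}\,(dx^i+a^{-1}\beta^idt)(dx^j+a^{-1}\beta^jdt).
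$$
The gauge conditions are as follows. The slices have constant mean curvature $3H(t)$, the $y^i$ are harmonic on each slice, and
$$
\langle N\rangle=1,\qquad\langle\beta\rangle=0,\qquad \dot a=Ha,\qquad a(0)=1 .
$$

Write the second fundamental form as $H\delta^i_j+\Sigma^i_j$, and let $\Pi$ be the normal derivative of $\Phi$. Put
$$
\ell=\varepsilon a,\qquad D_i=\ell^{-1}\partial/\partial y^i,\qquad Q_i=\tfrac12G^{-1}D_iG,\qquad n=N-1 .
$$
The mean values and the fluctuations are
$$
\gamma=\langle G\rangle,\quad S=\langle\Sigma\rangle,\qquad u=\tfrac12\gamma^{-1}G^\circ,\quad\sigma=\Sigma^\circ,\quad\varphi=\Phi^\circ,\quad\varpi=\Pi^\circ .
$$

For $k\in\mathbb Z^3\setminus\{0\}$ let $p_i=k_i/\ell$ and $p^2=\gamma^{ij}p_ip_j$. Each $k$ carries two modes, with frequencies and energies
$$
\begin{aligned}
&\text{gravitational:}&&\omega_k=p,&&e_k=\tfrac12|\sigma_k|_\gamma^2+\tfrac12\omega_k^2|u_k|_\gamma^2,\\
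&\text{scalar:}&&\omega_k=\sqrt{p^2+m^2},&&e_k=\tfrac12|\varpi_k|^2+\tfrac12\omega_k^2|\varphi_k|^2 .
\end{aligned}
$$
Sums over $k$ include both kinds unless stated otherwise.

### 1.3 The Macroscopic Equations

A *spectrum* is a set of constant occupation numbers $\nu_k=\nu_{-k}\ge0$, one for each mode. It determines the energy density and the stress
$$
\rho=a^{-3}\sum_k\nu_k\omega_k,\qquad P^i_j=a^{-3}\sum_k\nu_k\frac{p^ip_j}{\omega_k}.
$$
The macroscopic equations for functions $a,\gamma,H,S,\Phi$ of $t$, with $S$ traceless and $\gamma$-symmetric, are
$$
\begin{gathered}
\dot a=Ha,\qquad\dot\gamma=2\gamma S,\qquad\dot S+3HS=P^{\rm tf},\qquad\ddot\Phi+3H\dot\Phi+V'=0,\\
3\dot H=V-3H^2-\operatorname{tr}S^2-\dot\Phi^2-\tfrac12(\rho+\operatorname{tr}P),
\end{gathered}\tag{2}
$$
$$
3H^2=\tfrac12\operatorname{tr}S^2+\tfrac12\dot\Phi^2+V+\rho .\tag{3}
$$
Here tf denotes the trace-free part. This is the Bianchi I Einstein–Vlasov–scalar field system with discrete momenta.

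The system is consistent. Since $\dot\rho=-3H\rho-H\operatorname{tr}P-\operatorname{tr}(SP)$, the difference $\mathcal C$ of the two sides of (3) obeys $\dot{\mathcal C}=-2H\mathcal C$. Equations (2) and (3) also give
$$
\dot H=-\tfrac12\bigl(\operatorname{tr}S^2+\dot\Phi^2+\rho+\tfrac13\operatorname{tr}P\bigr).\tag{4}
$$

We mark a macroscopic solution by the subscript $0$, take $a_0(0)=1$, and put $e_{0k}=\nu_k\omega_{0k}/a_0^3$. Its distance from an exact solution is
$$
\begin{aligned}
\mathcal D(t)={}&|\log(a/a_0)|+|\gamma-\gamma_0|+|H-H_0|+|S-S_0|+|\langle\Pi\rangle-\dot\Phi_0|\\
&+(1+m)|\langle\Phi\rangle-\Phi_0|+\sum_k|k|^6|e_k-e_{0k}| .
\end{aligned}
$$

### 1.4 The Main Theorem

Fix a number $B\ge1$, as large as we please, and put
$$
\delta=\varepsilon+m\varepsilon^2 .
$$
For $H\sim1$, the first term is the ratio of the wavelength to the Hubble length. The second is the squared ratio of the wavelength to the Jeans length $(mH)^{-1/2}$ of a scalar field [18].

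**Assumption 1.** The exact initial data are smooth, solve the constraints, and have constant mean curvature. In harmonic coordinates they satisfy
$$
B^{-1}\le G\le B,\qquad\|(\Sigma,Q,\Pi,D\Phi,(1+m)\Phi)\|_{14}\le B,\qquad\mathcal D(0)\le B\delta .
$$

**Assumption 2.** The macroscopic solution exists on an interval $I\ni0$, and one of the following holds.

(a) $I$ is compact, $|I|\le B$, and $a_0^{\pm1},\gamma_0^{\pm1},H_0,S_0,\dot\Phi_0,(1+m)\Phi_0$ are bounded by $B$ on $I$.

(b) $I=[0,\infty)$, and there are constants $|\Phi_*|\le B$ and $H_*\ge1/B$ with
$$
V'(\Phi_*)=0,\qquad V(\Phi_*)=3H_*^2,\qquad V''(\Phi_*)\ge2H_*^2+1/B,
$$
$$
|H_0-H_*|+|S_0|+|\dot\Phi_0|+(1+m)|\Phi_0-\Phi_*|\le Be^{-t/B}.
$$

Sections 4.1 and 4.2 construct such data and verify (b) for the Higgs potential.

**Theorem 1.** *There are $\delta_0>0$ and $C$, depending only on $U$ and $B$, with the following property. If $\delta\le\delta_0$ and Assumptions 1 and 2 hold, the exact solution of (1) exists on $I\times\mathbb T^3$ and*
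$$
\mathcal D(t)\le C\delta\qquad\text{for all }t\in I .
$$
*In coordinates carried along the normals to the slices, $\mathbf g=-N^2dt^2+g_{ij}dx^idx^j$, and at every point*
$$
|N-1|+|a_0^{-2}g-\gamma_0|+|\Phi-\Phi_0|\le C\delta .\tag{5}
$$
*In case (b) the spacetime is future causally geodesically complete.*

Sections 2 and 3 contain the proof. A low norm of the solution controls the growth of a high norm. The high norm makes the occupation numbers nearly constant, and these in turn control the low norm.

## 2 The Basic Relations and Estimates

### 2.1 Field Equations

Let $\nabla,\Gamma,\mathrm{Ric},R$ and the Lie derivative $L_\beta$ be computed from $G$, with $D$ as the partial derivative. Let $\Delta=G^{ab}D_aD_b$. The $3+1$ form of (1) is
$$
\dot G=2GJ,\qquad J=N\Sigma+Hn+\tfrac12G^{-1}L_\beta G,\tag{6}
$$
$$
\dot\Sigma=-3HN\Sigma+[\nabla\nabla n-N\,\mathrm{Ric}+N\nabla\Phi\nabla\Phi]^{\rm tf}+L_\beta\Sigma,\tag{7}
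$$
$$
\dot\Phi=N\Pi+\beta\cdot D\Phi,\qquad\dot\Pi=N\Delta\Phi+\nabla n\cdot\nabla\Phi-N(3H\Pi+V')+\beta\cdot D\Pi,\tag{8}
$$
$$
R+6H^2=\operatorname{tr}\Sigma^2+\Pi^2+|\nabla\Phi|^2+2V,\qquad\nabla_j\Sigma^j_i=\Pi D_i\Phi .\tag{9}
$$
Two-index tensors other than $G$ are treated as matrices with one upper and one lower index.

The evolution of the mean curvature gives the lapse equation. Differentiating the gauge condition $D_j(\sqrt{\det G}\,G^{ij})=0$ in time gives the shift equation:
$$
\Delta n=3\dot H+NW,\qquad W=\operatorname{tr}\Sigma^2+\Pi^2+3H^2-V,\tag{10}
$$
$$
\Delta\beta^i=H\nabla^in-2\Sigma^{ij}D_jn-2N\Pi\nabla^i\Phi+2N\Gamma^i_{jk}\Sigma^{jk}.\tag{11}
$$
Bochner's formula for the harmonic coordinates gives
$$
\mathrm{Ric}^i_j=\bigl(-G^{ab}D_aQ_b+2G^{ab}Q_aQ_b\bigr)^i_j-G_{jk}G^{ab}G^{cd}\Gamma^i_{ac}\Gamma^k_{bd}.\tag{12}
$$

### 2.2 The Lapse and the Shift

In case (b) put $\psi=\Phi-\Phi_*$, $\mu^2=V''(\Phi_*)$ and $\kappa=1/(2B)$. Then $\mu$ is comparable to $1+m$, and $\kappa\le H_*/2$. We use three norms:
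$$
Y=\|(\Sigma,\Pi,D\Phi,\mu\psi)\|_{14},\qquad Z=Y+\|Q\|_{14},\qquad z=\|(\Sigma,Q,\Pi,D\Phi,\mu\psi)\|_3+|H-H_*| .
$$
In case (a) put $\Phi_*=H_*=\kappa=0$ and $\mu^2=1+m^2$, and add $1$ to $Y$, to $z$, and to the energy $E$ below. The estimates then hold in both time directions.

We work on a time interval on which
$$
z\le Ae^{-\kappa t},\qquad A^{-1}\le G\le A,\qquad aZ\le A_1 .\tag{13}
$$
The constants $A$ and $A_1$ are fixed later, in this order, and then $\delta_0$ is chosen. The sign $\lesssim$ allows constants depending on $U,B,A$, but not on $A_1,\varepsilon,m,t$.

By (13), $a$ is comparable to $e^{H_*t}$, and
$$
\|G^\circ\|_{15}+\|\varphi\|_{15}\lesssim\ell Z,\qquad\ell Z+\mu\ell^2Z^2\lesssim\delta A_1^2\ll1 .\tag{14}
$$
We use the Moser product, composition and commutator inequalities throughout. Write $V=3H_*^2+\frac12\mu^2\psi^2+\tilde U(\psi)$. In case (b) the remainder $\tilde U$ is cubic at $0$, so in both cases
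$$
\|\tilde U\|_{14}+\|\tilde U'\|_{14}\lesssim Y\min(z,Y).
$$
By (12), $\langle R\rangle$ is quadratic in $Q$ after integration by parts. The first constraint in (9) therefore gives
$$
|H^2-H_*^2|+\|R\|_{14}\lesssim Z\min(z,Z).\tag{15}
$$
Hence $\|W\|_{14}\lesssim Z^2$ and $\|W^\circ\|_{14}\lesssim Y\min(z,Y)$.

By (14), $\Delta$ is a small perturbation of $\Delta_0=\gamma^{ab}D_aD_b$. Thus $\|f\|_{16}\lesssim\ell^2\|(\Delta f)^\circ\|_{14}$ whenever $\langle f\rangle=0$. We apply this to (10), absorbing $(nW)^\circ$ because $\ell^2Z^2$ is small, and then to (11):
$$
\|n\|_{16}\lesssim\ell^2Y\min(z,Y),\qquad\|\beta\|_{16}\lesssim\ell^2\bigl(Z\min(z,Z)+\ell Y^2\bigr).\tag{16}
$$

### 2.3 The Energy Inequality

**Lemma 1.** *Under (13), $aZ\lesssim1$ and $\int a^2Y^2dt\lesssim1$.*

*Proof.* Equation (6) implies $\dot Q_a=-HQ_a+D_aJ+2[Q_a,J]$. Also $D_aQ_b-D_bQ_a=-2[Q_a,Q_b]$. With $\partial_*=\partial_t-\beta\cdot D$, equations (7), (8) and (12) become
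$$
\begin{aligned}
\partial_*\Sigma+3H_*\Sigma&=NG^{ab}D_aQ_b+f_1,&\partial_*Q_a+H_*Q_a&=ND_a\Sigma+f_2,\\
\partial_*\Pi+3H_*\Pi+\mu^2\psi&=NG^{ab}D_aD_b\psi+f_3,&\partial_*D_a\psi+H_*D_a\psi&=ND_a\Pi+f_4,\\
\partial_*(\mu\psi)&=\mu\Pi+f_5 .
\end{aligned}
$$
We claim that
$$
\|f_i\|_{14}\lesssim\mathcal R:=zZ+\ell Y^2+\mu\ell^2Y^3 .
$$
The terms are of four kinds.

- Products of two of $\Sigma,Q,D\Phi$, the terms containing $H-H_*$, and $R$, $\tilde U'$, $D^2n$ are bounded by $zZ$.
- $HDn$ and $D^2\beta$ are bounded by $zZ+\ell Y^2$.
- $n\mu^2\psi$ and $n\mu\Pi$ are bounded by $\mu\ell^2Y^3$.
- All other terms contain $n,Dn,\beta$ or $D\beta$. By (16) they are bounded by $\ell Z(zZ+\ell Y^2)$.

Apply $\partial_y^\alpha$ with $|\alpha|\le14$, denoted by a subscript $\alpha$. The commutators are also $O(\mathcal R)$ in $L^2$. For the principal one this follows from
$$
\|[\partial_y^\alpha,NG^{ab}]D_aQ_b\|_0\lesssim\|D(NG^{-1})\|_{L^\infty}Z+\|D(NG^{-1})\|_{13}\,z\lesssim zZ .
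$$

Put $X=\Pi+H_*\psi$ and $\tilde\mu^2=\mu^2-2H_*^2$. With the Euclidean product on matrix entries, define
$$
\begin{aligned}
E=a^2\sum_{|\alpha|\le14}\Bigl\langle&|\Sigma_\alpha|^2+G^{ab}Q_{a,\alpha}\cdot Q_{b,\alpha}+X_\alpha^2+|\nabla\psi_\alpha|^2\\
&+\tilde\mu^2\psi_\alpha^2+H_*\psi_\alpha X_\alpha+\tfrac12H_*^2\psi_\alpha^2\Bigr\rangle .
\end{aligned}
$$
Since $\tilde\mu\gtrsim\mu$, this is comparable to $a^2Z^2$.

Differentiate $E$ and integrate by parts. The principal terms cancel, and derivatives of the coefficients cost $O(a^2Z\mathcal R)$. We obtain
$$
\dot E=-H_*a^2\sum_\alpha\bigl\langle4|\Sigma_\alpha|^2+X_\alpha^2+3|\nabla\psi_\alpha|^2+\tilde\mu^2\psi_\alpha^2\bigr\rangle+O(a^2Z\mathcal R).
$$
By (14),
$$
a^2Z\mathcal R\lesssim zE+(\ell Z+\mu\ell^2Z^2)\,a^2Y^2\lesssim zE+\delta A_1^2a^2Y^2 .
$$
In case (b) the last term is absorbed by the dissipation, so $\dot E+ca^2Y^2\le CzE$ with $c>0$. In case (a) we have $|\dot E|\lesssim E$. Since $\int z\,dt\lesssim1$, Gronwall's inequality proves the lemma. ∎

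We choose $A_1$ to be twice the bound just obtained for $aZ$. The last inequality of (13) is then strict, and from now on
$$
Z\lesssim a^{-1},\qquad\ell Z^2+\mu\ell^2Z^3\lesssim\delta/a,\qquad\|n\|_{16}\lesssim\ell^2Z^2,\qquad\|\beta\|_{16}\lesssim\ell^2Z .\tag{17}
$$
These estimates do not require $\ell$ to be small. They remain valid after the waves leave the Hubble radius.

## 3 The Derivation of the Macroscopic Equations

### 3.1 The Evolution Equations for Fluctuations

Let $\mathcal O$ denote any term with $\|\cdot\|_{12}\lesssim\delta/a$. In this section the indices of $u$, $\sigma$ and $D$ are moved with $\gamma$.

First we show that the fluctuations are nearly transverse and traceless (TT). We have $Q_a=D_au+\mathcal O$. By (12) and (15), $\|\Delta_0\operatorname{tr}u\|_{13}\lesssim Z^2$, so $D\operatorname{tr}u=\mathcal O$. The gauge condition then gives $D_ju^j_i=\mathcal O$.

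The momentum constraint gives $\|D_j\sigma^j_i\|_{14}\lesssim Z^2$. Moreover $\operatorname{tr}\sigma=0$, and $\gamma\sigma$ is symmetric up to $\mathcal O$ because $G\Sigma$ is symmetric. Consequently
$$
\sigma_k\text{ and }pu_k\text{ differ from their TT parts by }O(\delta a^{-1}|k|^{-12}).\tag{18}
$$

Next, average (6). Using $\langle n\rangle=\langle\beta\rangle=0$ and (16), we find
$$
\dot\gamma=2\gamma S+O(\delta/a+\ell^2Y^2).\tag{19}
$$
By Lemma 1, the time integral of this error is $O(\delta)$.

The mean-free parts of (6)–(8), estimated by (17), are
$$
\begin{aligned}
\dot\sigma^i_j&=\Delta_0u^i_j-3H\sigma^i_j+D^iD_jn+\theta\,\delta^i_j+q^i_j+\mathcal O,\\
\dot u&=\sigma+2[u,S]+2(u\sigma)^\circ+\tfrac12\gamma^{-1}L_\beta\gamma+r,\\
\dot\varpi&=\Delta_0\varphi-m^2\varphi-3H\varpi-2(u^{ab}D_aD_b\varphi)^\circ-U'(\Phi)^\circ+\mathcal O,\\
\dot\varphi&=\varpi+r' .
\end{aligned}\tag{20}
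$$
Here:

- $Dr$, $Dr'$ and $mr'$ are $\mathcal O$;
- $\theta$ is a scalar with $\|\theta\|_{12}\lesssim Z^2$;
- $q$ is the mean-free part of a sum of $\gamma$-contractions of $u\,D^2u$, $Du\,Du$ and $D\varphi\,D\varphi$;
- $\|U'(\Phi)^\circ\|_{12}\lesssim\|\varphi\|_{12}\lesssim\min(\delta,1/a)$.

Define the amplitudes $b_k^\pm=\sigma_k\pm i\omega_ku_k$ for gravitational modes and $b_k^\pm=\varpi_k\pm i\omega_k\varphi_k$ for scalar modes. Then (20) yields
$$
|b_k^\pm|+|\dot b_k^\pm\mp i\omega_kb_k^\pm|\lesssim a^{-1}|k|^{-12}.\tag{21}
$$

### 3.2 The Conservation of Occupation Numbers

Call a family of functions $f_k(t)$ *negligible* if
$$
f_k=\dot g_k+r_k,\qquad|g_k|+|r_k|\lesssim\delta a^{-1}|k|^{-12}.
$$
This property survives multiplication by coefficients that are uniformly bounded together with their time derivatives.

For gravitational modes we may replace $|\sigma_k|_\gamma^2$ by $\operatorname{tr}(\sigma_k\sigma_{-k})$ in $e_k$. By (18), this changes $e_k$ by $O(\delta a^{-1}|k|^{-12})$, which does not affect the estimates below.

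Let $d_k$ be the kinetic part of $e_k$ minus its potential part. By (20), $2d_k$ is the time derivative of $\operatorname{Re}\operatorname{tr}(\sigma_ku_{-k})$, or of $\operatorname{Re}(\varpi_k\varphi_{-k})$, up to an error. Both the error and the differentiated quantity are $O(\ell a^{-2}|k|^{-24})$. Thus $d_k$ is negligible.

**Lemma 2.** $\displaystyle\sum_k|k|^6\,|e_k-\nu_k\omega_k/a^3|\lesssim\delta/a$.

*Proof.* Differentiate $e_k$ using (20). Four terms drop out.

- The term $\theta$ disappears because $\operatorname{tr}\sigma=0$.
- The terms $D^iD_jn$ and $L_\beta\gamma$ contract $\sigma_{-k}$ or $u_{-k}$ with the wave vector. They are negligible by (17) and (18).
- The commutator contributes $2p^2\operatorname{Re}\operatorname{tr}(S[u_{-k},u_k])$. This vanishes because $[u_{-k},u_k]$ is purely imaginary.

What remains is
$$
\dot e_k=\Bigl(\frac{\dot\omega_k}{\omega_k}-3H\Bigr)e_k-\Bigl(\frac{\dot\omega_k}{\omega_k}+3H\Bigr)d_k+T_k+\text{negligible},\tag{22}
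$$
where $T_k$ is cubic in the fluctuations.

By (19),
$$
\frac{\dot\omega_k}{\omega_k}=-\frac{Hp^2+S^i_jp_ip^j}{\omega_k^2}+O(\delta).
$$
The principal part is bounded and has a bounded derivative, since (7), (10) and (19) bound $\dot S$, $\dot H$ and $\dot\gamma$. So the $d_k$ term in (22) is negligible.

The term $T_k$ is the real part of a sum over nonzero $k_1+k_2+k_3=0$ with $k_1=-k$. Each summand is a complete $\gamma$-contraction of wave vectors with either three tensor modes, or one tensor mode and two scalar modes. In terms of the amplitudes it has the form $M\,b^\pm_{k_1}b^\pm_{k_2}b^\pm_{k_3}$, where
$$
|M|+|\dot M|\lesssim K,\qquad K=\max_j|k_j|\le2|k_2||k_3| .
$$
The bound holds because the worst coefficient is a ratio of two wave numbers.

*Collinear triples.* By (18), we may replace the tensors by their TT parts at a negligible cost. Rotate by $\pi/2$ about the common axis. This preserves $\gamma$, the wave vectors and the scalars, and it reverses the sign of every TT tensor. The contraction is invariant under the rotation and contains an odd number of tensors. Hence it is zero.

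*Other triples.* The $k_j$ form a lattice triangle of area at least $1/2$. Let $p_{(j)}$ be the value of $p$ for $k_j$. Heron's formula gives
$$
p_{(i)}+p_{(j)}-p_{(l)}\gtrsim\ell^{-1}K^{-3}
$$
for each permutation $(i,j,l)$. For two scalar modes we have $\omega_{k_i}+\omega_{k_j}\ge p_{(i)}+p_{(j)}$ and $|\omega_{k_i}-\omega_{k_j}|\le|p_{(i)}-p_{(j)}|$. Therefore every phase $\Theta=\pm\omega_{k_1}\pm\omega_{k_2}\pm\omega_{k_3}$ satisfies, *uniformly in $m$*,
$$
|\Theta|\gtrsim\ell^{-1}K^{-3},\qquad|\dot\Theta|\lesssim K/\ell .
$$
So $M/\Theta$ and its time derivative are $O(\ell K^8)$. By (21),
$$
M\,bbb=\frac{d}{dt}\Bigl(\frac{M\,bbb}{i\Theta}\Bigr)+O\Bigl(\ell a^{-3}K^8\prod_j|k_j|^{-12}\Bigr),
$$
and the differentiated quantity obeys the same bound as the error. The sum over $k_2$ is $O(\delta a^{-1}|k|^{-12})$. Thus $T_k$ is negligible.

We have shown that $\dot e_k=e_k\,\frac{d}{dt}\log(\omega_k/a^3)+\dot g_k+r_k$. Integrate the resulting equation for $a^3(e_k-g_k)/\omega_k$, using $\omega_k(t)\lesssim\omega_k(t')$ for $t'$ between $0$ and $t$:
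$$
\Bigl|e_k(t)-e_k(0)\frac{\omega_k(t)}{a^3\omega_k(0)}\Bigr|\lesssim\delta a^{-1}|k|^{-12}.
$$
Multiply by $|k|^6$, sum over $k$, and use $\mathcal D(0)\le B\delta$. ∎

### 3.3 The Equations for the Mean Values

Average (12) and integrate by parts. Terms containing a divergence of $u$ are $O(\delta/a)$. Up to such terms, the $\Gamma\Gamma$ term has mean $2\langle D^au\,D_au\rangle^i_j+\langle\operatorname{tr}D^iu\,D_ju\rangle$. Its first part cancels the $QQ$ term, leaving
$$
-\langle\mathrm{Ric}^i_j\rangle+\langle\nabla^i\Phi\nabla_j\Phi\rangle=\sum_k\frac{p^ip_j}{\omega_k^2}(e_k-d_k)+O(\delta/a).\tag{23}
$$
By Lemma 2, the sum of the $e_k$ terms is $P^i_j+O(\delta/a)$. In the mean of (7), all terms containing $n$ or $\beta$ are $O(\delta/a)$ by (17).

In the mean of (10), the terms $\langle\Delta n\rangle$ and $\langle nW\rangle$ are also $O(\delta/a)$. The fluctuations contribute
$$
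\langle\operatorname{tr}\sigma^2+\varpi^2-\tfrac12m^2\varphi^2\rangle=\tfrac12\sum_k\Bigl(1+\frac{p^2}{\omega_k^2}\Bigr)e_k+\sum_kc_kd_k+O(\delta/a),
$$
where $c_k$ and $\dot c_k$ are bounded. The first sum is $\frac12(\rho+\operatorname{tr}P)+O(\delta/a)$. We may replace $\langle U(\Phi)\rangle$ and $\langle U'(\Phi)\rangle$ by their values at $\langle\Phi\rangle$, because $\|\varphi\|_{12}^2\lesssim\delta/a$.

Finally, $\langle\Delta\Phi\rangle=-\langle D_aG^{ab}D_b\Phi\rangle=O(\delta/a)$ by (18). So (8) and (17) give
$$
\mu\frac{d}{dt}\langle\Phi\rangle=\mu\langle\Pi\rangle+O(\delta/a),\qquad\frac{d}{dt}\langle\Pi\rangle=-3H\langle\Pi\rangle-V'(\langle\Phi\rangle)+O(\delta/a).
$$

Thus the exact mean values satisfy (2), with errors of three kinds:

- terms of size $O(\delta/a)$;
- time derivatives of such terms, in the equations for $H$ and $S$ only;
- the integrable error in (19).

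### 3.4 Completion of the Proof of Theorem 1

*Comparison of the mean values.* Put $w=(H-H_*,S,\langle\Pi\rangle,\mu\langle\psi\rangle)$ and $\xi=(\log a-H_*t,\gamma)$. System (2) has the form
$$
\dot w=Lw+F(t,w,\xi),\qquad\dot\xi=(H-H_*,\,2\gamma S).
$$
The linear part $L$ damps $H-H_*$ at the rate $2H_*$ and $S$ at the rate $3H_*$. On the last two components it is the oscillator $\ddot\psi+3H_*\dot\psi+\mu^2\psi=0$. The scalar energy used in Lemma 1 shows that $\|e^{tL}\|\lesssim e^{-H_*t}$, uniformly in $\mu$.

On the range of the two solutions, $F$ has Lipschitz constant $O(e^{-\kappa t})$ in $w$ and $O(e^{-3H_*t})$ in $\xi$. We remove the time-derivative errors by subtracting their primitives from $w$. This costs $O(\delta/a)$, since $L$ is bounded on the $H$ and $S$ components.

Duhamel's formula now gives, for $\eta=e^{H_*t/2}|w-w_0|+|\xi-\xi_0|$,
$$
\eta(t)\lesssim\delta+\Bigl|\int_0^te^{-\kappa t'}\eta(t')\,dt'\Bigr| .
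$$
Hence $\eta\lesssim\delta$. Together with Lemma 2 this proves $\mathcal D\lesssim\delta$.

*Closing (13).* We now know that $G=\gamma_0+O(\delta)$. The norm $z$ is controlled by $|w|$ and $\sum|k|^6e_k$, up to the terms $\|\varphi\|_3\lesssim(\delta/a)^{1/2}$ and $\|Q-Du\|_3\lesssim\delta/a$. Therefore
$$
z\le\bigl(C_0+C(A)\sqrt\delta\bigr)e^{-\kappa t},
$$
where $C_0$ depends only on $U$ and $B$. Choose $A>2C_0$, large enough also to exceed the initial bounds and twice the bounds on $\gamma_0^{\pm1}$. For small $\delta_0$, all inequalities in (13) are strict.

*Existence of the solution and of the gauge.* Smooth data for (1) have a unique maximal globally hyperbolic development [19]. Consider a slice of constant mean curvature on which (13) holds. The linearized mean curvature of its normal graphs is $\Delta f-Wf$. By Section 2.2, the map $f\mapsto(\Delta f-Wf)^\circ$ is invertible on functions of zero mean.

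The implicit function theorem therefore gives a smooth one-parameter family of constant mean curvature slices. Their normalized lapse solves (10) and is positive by (16), so they foliate a neighbourhood. Harmonic coordinates are obtained from a linear elliptic equation on each slice. Reparametrizing $t$ and translating $y$ give $\langle N\rangle=1$ and $\langle\beta\rangle=0$.

With $14$ replaced by a larger index, the estimates of Section 2 are linear in the higher norm; their constants may now depend on $\varepsilon$ and $m$. So all derivatives remain bounded on finite intervals where (13) holds. The solution extends smoothly to the end of such an interval, and the local construction continues it further. Thus (13) holds on all of $I$.

*The remaining assertions.* The normal curves obey $\dot y=-\beta/\ell$. By (16) and Lemma 1,
$$
\int\|D\beta\|_{L^\infty}dt\lesssim\int(\ell Z^2+\ell^2Y^2)\,dt\lesssim\delta .
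$$
Their flow therefore has Jacobian matrix $1+O(\delta)$, and (5) follows from (14) and (17).

In case (b), let $\tau$ be an affine parameter on a future-directed causal geodesic, and let $v$ be its spatial velocity, $|v|\le1$. The geodesic equation gives
$$
\frac{d}{dt}\log\Bigl(N\frac{dt}{d\tau}\Bigr)=-N\bigl(H|v|^2+\Sigma(v,v)\bigr)-v\cdot\nabla N\le Ce^{-\kappa t}.
$$
So $dt/d\tau$ is bounded and the geodesic is future complete. ∎

## 4 The Examples and Consequences

### 4.1 Exact Data with a Given Spectrum

**Proposition 1.** *Suppose a macroscopic solution satisfies Assumption 2, $|H_0(0)|\ge1/B$ and $B^{-1}\le\gamma_0(0)\le B$. Suppose also that $e_{0k}(0)$ decreases rapidly in $k$, with $\sum|k|^{28}e_{0k}(0)\le B$. Then, for small $\varepsilon$, there are exact data satisfying Assumption 1 with a constant depending only on $U$ and $B$.*

*Proof.* All quantities are taken at $t=0$. Choose a real TT field $\sigma$ and a real function $\varpi$, both of zero mean, with $\frac12|\sigma_k|_{\gamma_0}^2$ and $\frac12|\varpi_k|^2$ equal to the corresponding $e_{0k}$. Following the conformal method, put
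$$
G=\Omega^4\gamma_0,\qquad\Sigma=\Omega^{-6}(S_0+\sigma),\qquad\Phi=\Phi_0,\qquad\Pi=\dot\Phi_0+\varpi,
$$
where $\Omega=1+\varepsilon^2f$ and $\langle f\rangle=0$. The momentum constraint holds identically. The Hamiltonian constraint becomes
$$
-8\Omega^{-5}\gamma_0^{ij}\partial_{y^i}\partial_{y^j}f+6H^2=\Omega^{-12}\operatorname{tr}(S_0+\sigma)^2+\Pi^2+2V(\Phi_0).
$$
At $\varepsilon=0$ this is an invertible linear equation for the pair $(f,H^2)$, and its mean is (3). A contraction argument gives a smooth solution with $\|f\|_{16}=O(1)$ and $H=H_0+O(\varepsilon^2)$. Harmonic coordinates differ from $y$ by $O(\varepsilon^2)$ in $H^{17}$. Hence the bounds of Assumption 1 hold, with $\mathcal D(0)=O(\varepsilon^2)$. ∎

### 4.2 The Higgs Potential and Explicit Expansion Laws

**Proposition 2.** *Let $\Phi_*$ and $H_*$ satisfy the conditions on $V$ in Assumption 2(b), and let $H_0(0)>0$. Suppose $\Phi_0$ stays in an interval around $\Phi_*$ on which $\psi V'$ is comparable to $\mu^2\psi^2$. Then the exponential bound in (b) holds, with a constant depending on $U$, $B$, $H_0(0)$ and the comparison constants, but not on $m$.*

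*Proof.* We adapt Wald's argument [20] and omit the subscript $0$. By (3) and (4), $H_*\le H\le H(0)$, and $\mathcal E=3H^2-3H_*^2$ is comparable to $\operatorname{tr}S^2+\dot\Phi^2+\mu^2\psi^2+\rho$. Moreover,
$$
\dot{\mathcal E}\le-3H_*(\operatorname{tr}S^2+\dot\Phi^2+\rho),\qquad\frac{d}{dt}(\psi\dot\Phi)\le C\dot\Phi^2-c\mu^2\psi^2 .
$$
For a small constant $c'>0$, the function $\mathcal E+c'\psi\dot\Phi$ is comparable to $\mathcal E$ and decays exponentially. ∎

Take $U=\Lambda-\alpha\Phi^4/4$ with $m^2>2\Lambda/3>0$, and $\Phi_*=0$. The quantity $\frac12\dot\Phi_0^2+V$ does not increase during expansion. So Proposition 2 covers:

- every expanding solution, if $\alpha\le0$;
- every expanding solution that starts with $|\Phi_0|<m/\sqrt{2\alpha}$ and $\frac12\dot\Phi_0^2+V<V(m/\sqrt{2\alpha})$, if $\alpha>0$.

For example, let the spectrum have the symmetry of a cube, with $\gamma_0=1$ and $S_0=\Phi_0=0$. Put $m=M/\varepsilon$, and $\nu_k=\varepsilon f_k$ for the scalar modes. Then (3) reads
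$$
3H_0^2=\Lambda+\frac{\rho_{\rm gw}}{a_0^4}+\frac1{a_0^3}\sum_{\rm scalar}f_k\sqrt{M^2+\frac{|k|^2}{a_0^2}},
$$
where $\rho_{\rm gw}$ is the initial energy density of the gravitational waves. For suitable constants this describes successive radiation, dust and de Sitter eras. Exact solutions of (1) follow it for all $t\ge0$, with error $O(\varepsilon)$.

The example of [1] has $\Phi\equiv m/\sqrt\alpha$ and no scalar waves. The exact equations are then the vacuum equations with $\lambda=\Lambda+m^4/4\alpha$, which we assume positive. They are also equations (1) for the potential $\lambda+\lambda\Phi^2$ with $\Phi\equiv0$, so case (b) applies. For a spectrum with cubic symmetry we obtain
$$
a_0^2=\sqrt{\rho_{\rm gw}/\lambda}\,\sinh\bigl(2\sqrt{\lambda/3}\,(t-t_-)\bigr).
$$
The law found in [1] therefore describes exact spacetimes with relative error $O(\varepsilon)$, uniformly on $[t_1,\infty)$ for each $t_1>t_-$.

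### 4.3 The Initial Singularity

In [1, 2] the singularity was read off from particular explicit solutions. We now prove that it is general.

**Theorem 2.** *Let $V$ be bounded above or bounded below.*

*(i) Every macroscopic solution with $H_0(0)>0$ and a nonzero spectrum has a finite past endpoint $t_-$, at which $H_0\to\infty$.*

*(ii) Let $V$ be bounded above, as in [1] for $\alpha>0$. Fix $m$ and initial values as in (i), including the energies $e_{0k}(0)$, and let $\varepsilon\to0$ through data satisfying Assumption 1. Let $t_-$ be the endpoint of the limiting macroscopic solution, in which $\omega_k=p$ for all modes. For small $\varepsilon$, every timelike geodesic of the exact spacetime is past incomplete. On each fixed slice $t$ in the lifespan of the limiting solution, the supremum of the lengths of past-directed timelike curves from a point tends uniformly to $t-t_-$.*

*Proof.* (i) We omit the subscript $0$. By (4), $H\ge H(0)$ for $t\le0$. For an occupied mode,
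$$
\rho\ge\nu_kp/a^3,\qquad-\frac{d}{dt}\log\frac{p}{a^3}\ge4H-\sqrt{\tfrac23\operatorname{tr}S^2}.\tag{24}
$$

Suppose $H$ is bounded in the past. Then (4) makes $\operatorname{tr}S^2+\dot\Phi^2+\rho$ integrable. If $t_-$ were finite, $a^{\pm1}$, $\gamma^{\pm1}$ and $\Phi$ would be bounded. By (3) so would $S$ and $\dot\Phi$, and the solution would extend. If $t_-=-\infty$, then $\int_t^0(\operatorname{tr}S^2)^{1/2}dt'=O(|t|^{1/2})$, and (24) gives $\rho\to\infty$. This contradicts integrability. Hence $H\to\infty$.

If $V\le V_{\max}$, then $3\dot H\le V_{\max}-3H^2$ by (2), so $t_-$ is finite.

If $V$ is bounded below, (3) gives $\operatorname{tr}S^2\le6H^2+C$. The right side of the second inequality in (24) then exceeds $H$ near $t_-$. Thus $4H^2\ge\rho\ge c/a$ there, so $\frac{d}{dt}\sqrt a\ge c'>0$, and again $t_-$ is finite. The same proof applies to the limiting system.

(ii) Choose $t_1>t_-$ so close to $t_-$ that $H_0(t_1)^2>V_{\max}$. The macroscopic solutions converge on compact intervals as $\varepsilon\to0$. Theorem 1(a) therefore gives an exact slice with $H(t_1)\to H_0(t_1)$.

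For unit timelike vectors $v$, equation (1) gives $\mathrm{Ric}(\mathbf g)(v,v)\ge-V_{\max}$. By Raychaudhuri's equation, the expansion $\vartheta$ of the normal geodesics grows towards the past at a rate at least $\vartheta^2/3-V_{\max}\ge\vartheta^2/6$. Each of these geodesics that extends far enough meets a focal point within the time $2/H(t_1)$. By Hawking's argument [21], no past-directed timelike curve from the slice is longer than this.

By (5), the supremum in question lies between $(t-t_1)(1-C\delta)$ and $(t-t_1)(1+C\delta)+2/H(t_1)$. Let $\varepsilon\to0$ and then $t_1\to t_-$. ∎

### 4.4 The Breakdown of the Closure at the Jeans Length

Theorem 1 gives $\mathcal D\to0$ when $\varepsilon\to0$ and $m\varepsilon^2\to0$. It is not enough for $m\varepsilon^2$ to be small.

**Theorem 3.** *Let $U=\Lambda-\alpha\Phi^4/4$ with $\Lambda>0$, and $m=\chi/\varepsilon^2$, where $\chi>0$ is any sufficiently small constant. There are data satisfying Assumptions 1 and 2, and a time $t>0$ independent of $\varepsilon$, such that $\liminf_{\varepsilon\to0}\mathcal D(t)>0$.*

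*Proof.* Take the data of Proposition 1 with $\gamma_0=1$, $H_0>0$, $S_0=\sigma=\Phi_0=\dot\Phi_0=0$ and $\varpi=\cos y^1$. Only the scalar modes $k=(\pm1,0,0)$ are occupied. Theorem 1 and the estimates in its proof apply with $\delta=\varepsilon+\chi$, and their constants do not depend on $\chi$.

Put $\Psi=e^{imt}(\Pi-im\Phi)$. For $0\le t\le1$, equation (8) gives, in $H^2$,
$$
\dot\Psi=-imn\Psi+e^{imt}(\Delta_0\Phi-3H\Pi)+O_\chi(\varepsilon).\tag{25}
$$
Since $mn=O(\chi)$ and $\Delta_0\Phi=O(1/\chi)$, we have $\Psi=\cos y^1+O_\chi(t+\varepsilon)$. To the same accuracy,
$$
\Pi=\cos mt\,\cos y^1,\qquad m\Phi=\sin mt\,\cos y^1 .
$$
Theorem 1 gives $\|\Sigma\|_3^2\lesssim\delta+t^2$. Solving (10), we find
$$
mn=-\tfrac18\chi\bigl(\cos^2mt-\tfrac12\sin^2mt\bigr)\cos2y^1+O(\chi^2)+O_\chi(t+\varepsilon).
$$

Now take the Fourier coefficient of (25) at $k=(3,0,0)$. The linear terms contribute $O_\chi(t+\varepsilon)$. Integration in time gives
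$$
\Psi_k(t)=\frac{i\chi t}{128}+O(\chi^2t)+O_\chi(t^2+\varepsilon).
$$
Choose $\chi$ small, then $t$ small. For all small $\varepsilon$ we get $e_k(t)\ge\frac14|\Psi_k|^2\ge\frac14(\chi t/256)^2$, whereas $e_{0k}=0$. ∎

## The Conclusion

The macroscopic system (2)–(3) approximates exact Einstein–Higgs spacetimes with error $O(\varepsilon+m\varepsilon^2)$. The bound covers the metric, the mean field and the spectrum. It holds on compact time intervals for any smooth $U$, and for all future time when the field settles at a minimum with $V''>\frac23V>0$. The expansion law of [1] is a special case, and its finite age is the limit of the ages of exact solutions.

The results have four limits. The data are periodic on the small scale, so perturbations initially longer than the cell are excluded. For lighter fields at the minimum, only compact time intervals are treated. The singularity of the exact solutions is proved for potentials bounded above, and it means geodesic incompleteness, not curvature blow-up. Theorem 3 shows that the spectrum ceases to be conserved at the Jeans length, but makes no claim about the mean metric there.
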